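# Non-big Ulrich bundles on quadrics, by exterior algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Lopez–Muñoz–Sierra classification of non-big Ulrich bundles on smooth quadrics. One substitution in an exterior algebra computes the fibres of the tautological map, for all even-dimensional quadrics and all ranks at once. Odd dimensions follow by taking a hyperplane section. No characteristic class is computed.

## 1. Introduction

We work over $\mathbb C$. A vector bundle $E$ of rank $r$ on a smooth projective $n$-fold $X\subset\mathbb P^N$ is *Ulrich* if $E(-1),\dots,E(-n)$ have no cohomology. It is *big* if $\mathcal O(1)$ is big on $\mathbb P(E)=\operatorname{Proj}\operatorname{Sym}E$. Let $\nu(E)$ be the numerical dimension of this line bundle, and put
$$\delta(E)=n+r-1-\nu(E).$$
Thus $E$ is big exactly when $\delta(E)=0$.

On the smooth quadric $Q_n\subset\mathbb P^{n+1}$, write $\mathcal S$ ($n$ odd) and $\mathcal S',\mathcal S''$ ($n$ even) for the spinor bundles, twisted so that they are Ulrich. We reprove the main theorem of [LMS], together with the values of $\delta$ found there.

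**Theorem 1** (Lopez–Muñoz–Sierra [LMS, Theorem 1 and Remark 4.2]). *An Ulrich bundle $E$ on $Q_n$, $n\ge2$, is not big if and only if it appears in the following table.*

| $n$ | $E$ | $\delta(E)$ |
|---|---|---|
| 2 | $\mathcal S'^{\oplus a},\ \mathcal S''^{\oplus a}\quad(a\ge1)$ | 1 |
| 3 | $\mathcal S$ | 1 |
| 4 | $\mathcal S',\ \mathcal S''$ | 2 |
| 4 | $\mathcal S'\oplus\mathcal S''$ | 1 |
| 5 | $\mathcal S$ | 2 |
| 6 | $\mathcal S',\ \mathcal S''$ | 3 |
| 6 | $\mathcal S'^{\oplus2},\ \mathcal S''^{\oplus2}$ | 1 |
| 10 | $\mathcal S',\ \mathcal S''$ | 1 |

**Previous work.** The cases $n\le3$ are due to Lopez and Muñoz [LM]. The only complete proof I know is the original one in [LMS], which has two parts.

* For $n\le10$ it uses Ottaviani's tables of Chern classes [O] and a recursive computation of all ten Chern classes of the spinor bundles on $Q_{10}$. Direct sums are then treated by Segre class calculations, dimension by dimension.
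* For $n\ge11$ it proves an inequality between the rank, the splitting type on lines and the dimension of the variety of lines. This rests on results of Lopez and Sierra [LS].

Lopez and Takahashi [LT] recently extended the classification to all varieties of Picard number one. They take the table for quadrics from [LMS].

**What is new.** Both parts are replaced by one elementary formula for $\delta(E)$, formula (2) below. It gives bigness and non-bigness simultaneously, and it treats direct sums together with indecomposable bundles. It also explains the sporadic entries $\mathcal S'\oplus\mathcal S''$ on $Q_4$, $\mathcal S'^{\oplus 2}$ on $Q_6$ and $\mathcal S'$ on $Q_{10}$. All three occur because an $(m-1)$-vector in $m$ variables is decomposable.

The only input specific to quadrics is the standard description of their Ulrich bundles, which is also the starting point of [LMS]. It is recalled in §2, and the whole proof is §3. An appendix, not used for Theorem 1, derives the other two theorems of [LMS] from the same point of view.

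**Borrowed ideas.** The linearity of the fibres of the tautological map of an Ulrich bundle is due to Lopez and Sierra [LS]. Here it will be visible from the equations. Removing the quadratic term of a spinor by an exponential is a classical device, used by Chevalley [C] and Igusa [I]. Annihilators of a single spinor were studied by Trautman and Trautman [TT] and by Budinich [Bu]. We use no result from these works.

## 2. Standard facts

**The tautological map.** Let $P(M)$ denote the space of lines in a vector space $M$. Suppose $E^*$ is a subbundle of $M\otimes\mathcal O_X$. Then
$$\mathbb P(E)=\{(x,[s])\in X\times P(M): s\in E^*_x\},$$
and $\mathcal O(1)$ is pulled back by the projection $\varphi:\mathbb P(E)\to P(M)$. So $\nu(E)$ is the dimension of the image of $\varphi$. By the theorem on fibre dimensions, **$\delta(E)$ is the least dimension of a nonempty fibre of $\varphi$**, and it is attained over a dense open subset of the image.

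**Ulrich bundles on quadrics.**

**(a)** The indecomposable Ulrich bundles on $Q_n$ are exactly the spinor bundles, of rank $2^{\lfloor (n-1)/2\rfloor}$ [B, Proposition 2.5]. So every Ulrich bundle on $Q_n$ is a direct sum of them.

**(b)** The restriction of $\mathcal S'$ from $Q_{2m}$ to a smooth hyperplane section is $\mathcal S$ [O, Theorem 1.4].

**(c)** Let $\dim U=m+1$ and $V=U\oplus U^*$, and define $Q_{2m}\subset P(V)$ by the form $q(u,f)=f(u)$. The space $V$ acts on $\Lambda U$ by
$$(u,f)\cdot s=u\wedge s+\iota_f s,$$
where $\iota_f$ is contraction, and $v\cdot(v\cdot s)=q(v)s$. The duals of $\mathcal S'$ and $\mathcal S''$ are the bundles whose fibres at $[v]$ are
$$\{s\in\Lambda^{\rm ev}U: v\cdot s=0\}\qquad\text{and}\qquad\{s\in\Lambda^{\rm odd}U: v\cdot s=0\}.$$
A reflection of $Q_{2m}$ exchanges the two.

Statement (c) is one of the usual definitions of the spinor bundles. To match it with (a), note that multiplication by $v$ gives two $2^m\times2^m$ matrices of linear forms with product $q\cdot\mathrm{Id}$. The cokernels of their transposes are therefore Ulrich bundles of rank $2^{m-1}$ [B, §2], and their duals are the two bundles displayed. These are not isomorphic: over $P(U^*)$ the first has the section $1$, while the second has no nonzero section.

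## 3. Proof of Theorem 1

### Step 1. The fibres for $n=2m$

Write $E=\mathcal S'^{\oplus a}\oplus\mathcal S''^{\oplus b}$. By symmetry we may assume $a\ge1$. Put
$$M=(\Lambda^{\rm ev}U)^{\oplus a}\oplus(\Lambda^{\rm odd}U)^{\oplus b},$$
and let all operations act componentwise on $s=(s_1,\dots,s_{a+b})\in M$. For $s\neq0$, the equation $v\cdot s=0$ forces $q(v)=0$. So by (c), the fibre of $\varphi$ over $[s]$ is the linear space $P(\operatorname{Ann}s)$, where
$$\operatorname{Ann}s=\{v\in V: v\cdot s=0\}.$$

The image of $\varphi$ contains $[(1,0,\dots,0)]$. To compute $\delta(E)$ we may therefore restrict to the open set where $s_1$ has nonzero constant term, and scale that term to $1$. Let $\omega\in\Lambda^2U$ be the quadratic term of $s_1$, and put $t=e^{-\omega}\wedge s$. Then
$$t_1=1+(\text{terms of degree}\ge4).\tag{1}$$
Every $t\in M$ satisfying (1) arises in this way, namely from $s=t$.

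Since $\iota_fe^\omega=e^\omega\wedge\iota_f\omega$, we have
$$(u,f)\cdot s=e^{\omega}\wedge\big[(u+\iota_f\omega)\wedge t+\iota_ft\big].$$
By (1), the first component of the bracket has degree-one part $u+\iota_f\omega$. Hence $(u,f)\cdot s=0$ if and only if $u=-\iota_f\omega$ and $\iota_ft=0$. That is,
$$\operatorname{Ann}s\;\cong\;K(t):=\{f\in U^*:\iota_ft=0\}.$$

The fibre is thus nonempty exactly when $\iota_{f_0}t=0$ for some $f_0\ne0$. This means that all components of $t$ lie in $\Lambda W$, where $W=\ker f_0\cong\mathbb C^m$. The dimension of the fibre is then that of
$$K(t)/\mathbb Cf_0=\{f\in W^*:\iota_ft=0\}.$$
Split the components of $t$ into homogeneous parts $\tau_i$, and discard the constants, which impose no condition. We obtain
$$\boxed{\ \delta(E)=\min_{\tau_i\in\Lambda^{d_i}W}\ \dim\{f\in W^*:\ \iota_f\tau_i=0\text{ for all }i\},\qquad \dim W=m.\ }\tag{2}$$
Here $D=(d_i)$ lists, with repetitions, all terms $\le m$ of the progressions
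$$4,6,8,\dots\ (\text{once}),\qquad 2,4,6,\dots\ (a-1\text{ times}),\qquad 1,3,5,\dots\ (b\text{ times}).$$

### Step 2. Evaluating the formula

Call $\{f:\iota_f\tau=0\}$ the kernel of $\tau$. A generator $\theta$ of $\Lambda^mW$ has kernel $0$. For $m\ge2$, the nonzero elements of $\Lambda^{m-1}W$ are the $\iota_g\theta$ with $0\ne g\in W^*$, and $\iota_g\theta$ has kernel $\mathbb Cg$.

* **If $D$ is empty, then $\delta(E)=m$.** This happens exactly when $b=0$ and either $m=1$, or $a=1$ and $m\in\{2,3\}$.

* **If $D$ consists of the single entry $m-1$, then $\delta(E)=1$.** That entry must be the first term $1$, $2$ or $4$ of its progression. So this happens exactly when $(m,a,b)$ is $(2,1,1)$, $(3,2,0)$ or $(5,1,0)$.

* **Otherwise $\delta(E)=0$.** The progressions have step $2$, so the nonempty list $D$ contains $m$ or $m-1$. If it contains $m$, use $\theta$. If not, it contains $m-1$ and a further entry $d\geq1$. Choose $\tau\in\Lambda^dW$ and $g\in W^*$ with $\iota_g\tau\ne0$. Then the kernels of $\tau$ and $\iota_g\theta$ meet in $0$.

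Up to exchanging $\mathcal S'$ and $\mathcal S''$, this gives exactly the rows of the table with $n$ even.

### Step 3. Odd dimensions

Let $n=2m-1$ and $E=\mathcal S^{\oplus a}$, and put $\tilde E=\mathcal S'^{\oplus a}$ on $Q_{2m}$. By (b), $E$ is the restriction of $\tilde E$ to any smooth hyperplane section $Q_{2m}\cap H$. The fibres for $E$ are the intersections of $H$ with the fibres for $\tilde E$, which are linear spaces. Hence
$$\delta(E)\ge\max(\delta(\tilde E)-1,\,0).$$
Equality holds: take a fibre of dimension $\delta(\tilde E)$, and let $H$ be a general hyperplane through one of its points.

By Step 2, $\delta(\tilde E)\ge2$ exactly when $a=1$ and $m\in\{2,3\}$, and then $\delta(\tilde E)=m$. So the non-big bundles in odd dimension are $\mathcal S$ on $Q_3$, with $\delta=1$, and $\mathcal S$ on $Q_5$, with $\delta=2$. ∎

## Appendix. The two companion theorems

Viewing the fibres as annihilators also gives short proofs of Theorems 2 and 3 of [LMS]. For Theorem 2 we follow the outline of [LMS] and, as they do, rely on Sato's classification. We avoid their use of the classification of uniform bundles and of resolutions on the flag threefold.

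Let $E$ be Ulrich of rank $r$ on $X\subset P(V)$, and put $M=H^0(E)^*$ and $\delta=\delta(E)$. Then $\dim M=r\deg X$, and there is a linear presentation
$$\mathcal O(-1)^c\to M^*\otimes\mathcal O\to E\to0$$
on $P(V)$ ([ES]; see [B, Theorem 2.3]). Its transpose is a bilinear map $V\times M\to\mathbb C^c$. The kernel of $s\mapsto v\cdot s$ is $E^*_{[v]}$ if $[v]\in X$, and is $0$ for other $v\neq 0$.

So the fibres of $\varphi$ are again linear spaces $\Pi_s=P(\operatorname{Ann}s)\subset X$, where $[s]$ ranges over the image $Z$ of $\varphi$. They cover $X$ and have dimension at least $\delta$. A morphism from a projective space is constant or finite, which has two consequences.

**(A1)** If $\delta\ge1$, a morphism $p:X\to B$ is either constant on every $\Pi_s$ or finite on the general one. Indeed, finiteness on $\Pi_s$ is an open condition on $[s]\in Z$.

**(A2)** If $E_x^*=E_{x'}^*$ with $x\ne x'$, then $E$ is trivial on every linear space $L\subset X$ containing $x$ and $x'$. Indeed, by bilinearity the map $y\mapsto E_y^*$ to the Grassmannian is constant on the line $xx'$, hence on $L$.

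**Lemma.** *Let $L=P(W)\subset X$ be a linear space of dimension $k\ge2$ on which $E$ is not trivial. Suppose every $\Pi_s$ that meets $L$ meets it in dimension at least $k-1$. Then $E|_L\cong T_L(-1)\oplus\mathcal O^{r-k}$.*

*Proof.* Let $K=\{s:W\cdot s=0\}$, so that $M/K\subset\operatorname{Hom}(W,\mathbb C^c)$. For $x\in L$, the space $E_x^*/K$ consists of the maps in $M/K$ vanishing at $x$. They have rank at most $1$ by hypothesis, and their common kernel is just $x$ by (A2).

A linear space of maps of rank at most $1$ either kills a fixed hyperplane or maps into a fixed line. As $k\ge2$, the second alternative holds. So $E_x^*/K=x^\perp\otimes w_x$ for some $w_x\ne0$, where $x^\perp\subset W^*$.

For $x'\in L$ choose $0\ne\ell\in x^\perp\cap x'^\perp$. Then $\ell\otimes w_x\in E_{x'}^*/K$, so $w_x$ and $w_{x'}$ are proportional. Thus $E^*|_L/(K\otimes\mathcal O)\cong\Omega_L(1)$. Any projection $M\to K$ splits off $K\otimes\mathcal O$. ∎

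**Theorem 2** [LMS]. *Suppose $\nu(E)\le\frac n2+r-1$. Then one of the following holds.*

1. *$(X,\mathcal O(1))=(\mathbb P(F),\mathcal O(1))$, with $F$ very ample on a smooth variety $B$ of dimension $b\le n/2$.*
2. *$X=Q_{2m}$ with $m\le3$, and $\nu(E)=m+r-1$. The bundle $E$ is $\mathcal S'^{\oplus r}$ or $\mathcal S''^{\oplus r}$ if $m=1$, and is $\mathcal S'$ or $\mathcal S''$ if $m=2,3$.*

*In case 1, let $p:X\to B$ be the projection (a suitable one of the two if $X=\mathbb P^b\times\mathbb P^b$).*

* *If $c_1(E)^n=0$, then $\nu(E)=b+r-1$ and $E=p^*(G\otimes\det F)$, where $c_1(G\otimes\det F)^b\ne0$ and $H^\bullet(G\otimes S^jF^*)=0$ for $0\le j<b$.*
* *If $c_1(E)^n>0$, then $b\le\frac n2-1$ and $\nu(E)\ge b+r$. If $\nu(E)=b+r$, then $E$ restricts to $T(-1)\oplus\mathcal O^{r-n+b}$ on every fibre of $p$.*

*Proof.* The hypothesis says $\delta\ge n/2$. If $X$ is linear, then $E$ is trivial and all assertions hold with $b=0$. This covers $n=1$.

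Otherwise we use Sato's theorem ([S, Main Theorem]; see also [NO, Corollary 5.3]). It says that a smooth $n$-fold covered by linear spaces of dimension at least $n/2$ is as in case 1, or is $Q_{2m}$, or is the Grassmannian of lines in $\mathbb P^{m+1}$ with its Plücker polarization. For $Q_{2m}$, Theorem 1 gives case 2.

For the Grassmannian we may assume $m\ge3$. Each $\Pi_s$ is then the set of lines through a point, so $\delta=m$ and any two $\Pi_s$ meet. Hence any two points of $Z$ lie in a common $P(E_x^*)\subset Z$. So $Z$ is linear, and since it spans $P(M)$ it equals $P(M)$. Comparing dimensions gives $r(\deg X-1)=m$. This is impossible, since $\deg X=\frac1{m+1}\binom{2m}m\ge m+2$.

In case 1, we first arrange that $p$ is constant on every $\Pi_s$. If it is not, (A1) gives $\delta=b=n/2$, and the general $\Pi_s$, being linear, meets each fibre of $p$ in one reduced point. So $B\cong\mathbb P^b$, and the general $\Pi_s$ is a section given by a quotient $F\to\mathcal O(1)$. These sections sweep out a dense subset of $X$, so $F^*(1)$ is generically generated by global sections. It has degree at most $0$ because $F$ is ample, so it is trivial. Then $X=\mathbb P^b\times\mathbb P^b$, and the other projection contracts the $\Pi_s$.

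Put $k=n-b$. A globally generated bundle on $\mathbb P^k$ is trivial exactly when it has degree $0$. So $E$ is trivial on all fibres of $p$ or on none. Also, $E_x^*\cap E_{x'}^*=0$ whenever $p(x)\ne p(x')$.

If $E$ is trivial on all fibres, write $E=p^*(G\otimes\det F)$. Then $c_1(E)^n=0$ and $\delta=k$. The induced map from $B$ to the Grassmannian is injective, so $\det(G\otimes\det F)$ is ample. For $0\le j<b$, the Leray spectral sequence gives
$$H^i(G\otimes S^jF^*)=H^{i+k}(E(-k-1-j))=0.$$

If $E$ is trivial on no fibre, then $x\mapsto E_x^*$ is injective by (A2), so $c_1(E)^n>0$. The $\Pi_s$ cannot all be whole fibres, so $n/2\le\delta\le k-1$. This gives both inequalities, and the Lemma applies when $\delta=k-1$. ∎

**Theorem 3** [LMS]. *A non-big Ulrich bundle on $\mathbb P^2\times\mathbb P^2\subset\mathbb P^8$ is $p^*\mathcal O(2)^{\oplus r}$ for one of the two projections $p$.*

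*Proof.* Every linear subspace lies in a fibre of a projection. By (A1), one projection $p$, say the first, is constant on all $\Pi_s$. If $E$ is trivial on its fibres, then $E=p^*G$ with $G(-3)$ and $G(-4)$ acyclic. So $G(-2)$ is Ulrich on $\mathbb P^2$, hence trivial, as required.

Otherwise, by the Lemma, $E$ restricts to $T(-1)\oplus\mathcal O^{r-2}$ on every fibre. Put $G=(p_*E^*)^*$. By base change and the simplicity of $T$, there is an exact sequence
$$0\to\mathcal O(e)\boxtimes T(-1)\to E\to G\boxtimes\mathcal O\to0,$$
with extension class $\eta\in H^1(G^*(e))\otimes H^0(T(-1))$. Apply the Künneth formula to the acyclic bundles $E(-j)$.

* For $j=2$: since $H^1(T(-3))\ne0$, the bundle $\mathcal O(e-2)$ is acyclic, so $e\in\{0,1\}$.
* For $j=3$: since $T(-4)$ is acyclic, so is $G(-3)$. By Serre duality $H^1(G^*)=0$.
* For $j=4$: cup product with $\eta$ is an isomorphism
$$H^1(G(-4))\otimes H^2(\mathcal O(-4))\longrightarrow H^2(\mathcal O(e-4))\otimes H^2(T(-5))\neq0.$$

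If $e=0$, then $\eta=0$, a contradiction. So $e=1$. The second factors on both sides have dimension $3$, so the first factors both have dimension $1$. The isomorphism is therefore multiplication by a single section $\sigma$ of $T(-1)$. Its Serre dual $H^0(\Omega(2))\to H^0(\mathcal O(1))$ is not surjective, because $\sigma$ has a zero. This is again a contradiction. ∎
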